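\documentclass[a4paper]{article}

\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz-cd,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\XS}{\mathcal{X}[\Sigma_*]}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Assoc}{\mathrm{Assoc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
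\newcommand{\To}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\cell}[1]{\langle #1\rangle}
\newcommand{\dfn}[1]{\textbf{\emph{#1}}}

\title{Bicategories of Lax Fractions by Generators and Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bicategory of lax fractions of Manuell and Sousa is the universal way to make chosen 1-cells of a 2-category into left adjoint right inverses and chosen squares into Beck--Chevalley squares. We give a short proof of its existence and universal property by letting a 2-category defined by generators and relations act on cospans. It also follows that all $\Sigma$-paths between two $\Sigma$-schemes induce the same 2-cell, which Manuell and Sousa left open.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Gabriel and Zisman \cite{GZ} describe the localisation of a category twice: by generators and relations, which is always possible, and by cospans, when there is a calculus of fractions. The first description makes the universal property evident, and the second allows one to compute. Pronk \cite{Pronk} extended the second to bicategories, and Sousa \cite{Sousa} found an order-enriched variant which adds adjoints instead of inverses. Manuell and Sousa \cite{MS} recently proved a common generalisation. Here we give a short proof of their theorem by bringing back the first description.

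The theorem starts from a 2-category $\X$ and a class $\Sigma$ of 1-cells and squares subject to six axioms (Definition~\ref{def:calculus}). It says that the cospans $A\xrightarrow{f}I\xleftarrow{r}B$ with $r\in\Sigma$ are the 1-cells of an explicitly described bicategory $\XS$. It also says that $\XS$ is universal among bicategories under $\X$ in which the 1-cells of $\Sigma$ become left adjoint right inverses and its squares become Beck--Chevalley squares. These are \cite[Theorems~3.34 and~4.6]{MS}, and Theorems~\ref{thm:bicategory} and~\ref{thm:universal} below. We obtain them under the same hypotheses, with the same 2-cells, compositions and associator.

The original proof works with cospans throughout. It derives the bicategory axioms from a case analysis of $\Sigma$-paths \cite[Appendix~A]{MS} and the universal property from string diagram calculations \cite[Appendix~B]{MS}. We need neither. In Section~\ref{sec:presentation} we adjoin the right adjoints $r_*$ freely, and obtain a strict 2-category $\cL$ which is universal for formal reasons. In Section~\ref{sec:bicategory} we show that $\cL$ acts on the categories of cospans. Once these categories are defined, this comes down to a single statement about left extensions, Proposition~\ref{prop:key}. Acting on the identity cospan then shows that $(f,r)\mapsto r_*f$ is an equivalence of hom-categories. The bicategory axioms and the universal property (Section~\ref{sec:universal}) are inherited from $\cL$.

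Under this equivalence, the comparison between two ways of composing cospans becomes a quotient of two mates, and such quotients telescope. This proves the general coherence statement proposed in \cite[Remark~3.19]{MS} (Corollary~\ref{cor:paths}).

Several of the ideas have precedents. Finding normal forms by letting a presented structure act on them is van der Waerden's trick \cite{vdW}, and Cisinski \cite[\S7.2]{Cisinski} treats fractions in $\infty$-categories in a similar spirit. Closest in strategy is the work of Cnossen, Lenz and Linskens \cite{CLL}, who identify an abstractly given universal $(\infty,2)$-category with one made of spans by studying its representable functors. Adjoints were adjoined freely by Dawson, Par\'e and Pronk \cite{DPP}, and more recently in the $(\infty,2)$-categorical setting by Abell\'an \cite{Abellan} and Chu \cite{Chu}.

The hom-categories are instances of the 2-filtered bicolimits of Dubuc and Street \cite{DS}. For Pronk's calculus this description is due to Bustillo Vazquez, Pronk and Szyld \cite{BPS}. The definitions of the calculus and of $\XS$ are those of \cite{MS}, and Proposition~\ref{prop:rules} reproves a part of \cite[Proposition~2.8]{MS}.

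No result of the works above is assumed. We use the calculus of mates \cite{KS}, recalled in Section~\ref{sec:calculus}, and basic facts about bicategories \cite{JY}: pasting is well defined, every bicategory is biequivalent to a 2-category, a local equivalence which is surjective on objects is a biequivalence, and composition with a biequivalence induces biequivalences between bicategories of pseudofunctors. We take $\X$ to be small relative to some universe.

\section{The calculus of lax fractions}\label{sec:calculus}

Juxtaposition denotes composition of 1-cells and whiskering, while $\cdot$ and $\circ$ denote vertical and horizontal composition of 2-cells. A \dfn{square} $\sigma=(u,v,\delta)\colon r\to s$ in a 2-category is a diagram
\[\begin{tikzcd}
\bullet \ar[r,"r"] \ar[d,"u"'] & \bullet \ar[d,"v"]\\
\bullet \ar[r,"s"'] \ar[ur,Rightarrow,shorten <=6pt,shorten >=6pt,"\delta"] & \bullet
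\end{tikzcd}\]
with $\delta\colon su\To vr$ invertible. Its vertical composite with $\sigma'=(u',v',\delta')\colon s\to t$ and its horizontal composite with $\rho=(v,w,\gamma)\colon r'\to s'$ are
\[\sigma'\sigma=(u'u,\,v'v,\,v'\delta\cdot\delta'u)\colon r\to t,\qquad
\sigma\oplus\rho=(u,\,w,\,\gamma r\cdot s'\delta)\colon r'r\to s's.\]
The 1-cells and squares of $\X$ form a category under vertical composition. Let $\Sigma$ be a subcategory. We write $r\in\Sigma$ for its objects and call its morphisms \dfn{$\Sigma$-squares}.

\begin{definition}[{\cite[Definition~2.1]{MS}}]\label{def:calculus}
A \dfn{calculus of left lax fractions} is such a $\Sigma$ with the following properties.
\begin{description}
\item[Identity.] All identity 1-cells lie in $\Sigma$, and $(1,s,\id)\colon 1\to s$ is a $\Sigma$-square whenever $s\in\Sigma$.
\item[Repletion.] Let $\gamma\colon f\To g$ be invertible. Then $(f,g,\gamma)\colon 1\to 1$ is a $\Sigma$-square. If $f\in\Sigma$, then $g\in\Sigma$ and $(1,1,\gamma)\colon g\to f$ is a $\Sigma$-square.
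\item[Composition.] The $\Sigma$-squares are closed under $\oplus$.
\item[Square.] Any $r\in\Sigma$ and any $u$ with the same domain are the top and left edges of a $\Sigma$-square.
\item[Equi-insertion.] Given a $\Sigma$-square $(u,v,\delta)\colon r\to s$ and $\alpha\colon vr\To gr$, there are a $\Sigma$-square $(1,d,\id)\colon s\to ds$ and $\beta\colon dv\To dg$ with $\beta r=d\alpha$.
\item[Equification.] Given a $\Sigma$-square $(u,v,\delta)\colon r\to s$ and $\beta_1,\beta_2\colon v\To g$ with $\beta_1r=\beta_2r$, there is a $\Sigma$-square $(1,d,\id)\colon s\to ds$ with $d\beta_1=d\beta_2$.
\end{description}
\end{definition}

We assume these axioms from now on.

\begin{definition}
A \dfn{transition} $x\colon r\to t$ is a $\Sigma$-square of the form $(1,x,\delta_x)$. We name it after its right edge. A \dfn{homotopy} between $\Sigma$-squares $(u,v,\delta),(u,v',\delta')\colon r\to s$ with the same left edge is a 2-cell $\theta\colon v\To v'$, \emph{not necessarily invertible}, such that $\theta r\cdot\delta=\delta'$.
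\end{definition}

Let $r,p\in\Sigma$ be composable. A transition $d\colon p\to p'$ gives a transition $\id_r\oplus d\colon pr\to p'r$, also called $d$. In particular, by Identity, $p$ is a transition $r\to pr$. Homotopies are closed under composition, under whiskering with transitions, and under inverses when these exist.

A statement about data ending at $s\in\Sigma$ holds \dfn{eventually} if it holds after the data have been composed with some transition $s\to s'$. All such statements below persist under further transitions, so finitely many of them can be arranged one after another.

\begin{proposition}\label{prop:rules}
The following rules hold.
\begin{enumerate}[label=\textup{Rule \arabic*.},leftmargin=*]
\item Any $r,s\in\Sigma$ with the same domain have transitions to a common $t$.
\item Two $\Sigma$-squares $r\to s$ with the same left edge are eventually joined by a homotopy.
\item Parallel homotopies are eventually equal.
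\item Every homotopy is eventually invertible.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Square gives $\sigma\colon r\to p$ with left edge $s$. Take $(1,s,\id)\oplus\sigma\colon r\to ps$ and $p\colon s\to ps$.

2. Apply Equi-insertion to $\delta'\cdot\delta^{-1}\colon vr\To v'r$.

3. Both homotopies become $\delta'\cdot\delta^{-1}$ when whiskered with $r$, so Equification applies.

4. Rule 2 gives a homotopy in the other direction, and Rule 3 makes both composites identities.
\end{proof}

Next we recall mates \cite[\S2]{KS}. Let $\sigma=(u,v,\delta)\colon r\to s$ be a square in any 2-category, and let $r\dashv r_*$ and $s\dashv s_*$ have units $\eta$ and counits $\eps$. The \dfn{mate} of $\sigma$ is
$\hat\sigma=s_*v\eps_r\cdot s_*\delta r_*\cdot\eta_sur_*\colon ur_*\To s_*v$.
It is characterised by either one of the equations
\begin{equation}\label{eq:mate}
\hat\sigma r\cdot u\eta_r=s_*\delta\cdot\eta_su,\qquad
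\eps_sv\cdot s\hat\sigma=v\eps_r\cdot\delta r_*.
\end{equation}
Uniqueness of adjoints gives isomorphisms $\kappa\colon r_*r'_*\To(r'r)_*$, and these are associative. Identity squares have identity mates, and for the composites above we have
\begin{align}
\widehat{\sigma'\sigma}&=\hat\sigma'v\cdot u'\hat\sigma,\label{eq:vert}\\
\widehat{\sigma\oplus\rho}\cdot u\kappa&=\kappa w\cdot s_*\hat\rho\cdot\hat\sigma r'_*.\label{eq:horiz}
\end{align}
For squares $\sigma_i=(u_i,v_i,\delta_i)\colon r\to s$ and 2-cells $\beta\colon u_1\To u_2$ and $\beta'\colon v_1\To v_2$,
\begin{equation}\label{eq:nat}
\beta'r\cdot\delta_1=\delta_2\cdot s\beta\quad\text{implies}\quad s_*\beta'\cdot\hat\sigma_1=\hat\sigma_2\cdot\beta r_*.
\end{equation}

A \dfn{lari} (left adjoint right inverse) is a left adjoint with invertible unit. A square between laris is \dfn{Beck--Chevalley} (BC) if its mate is invertible or, equivalently, if $s_*v\eps_r$ is invertible. These notions do not depend on the chosen adjunctions. They make sense in any bicategory, whose constraints we suppress, and pseudofunctors preserve them.

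\begin{definition}
A pseudofunctor $F\colon\X\to\cC$ is \dfn{admissible} if $Fr$ is a lari for each $r\in\Sigma$ and the image of each $\Sigma$-square is BC. A pseudonatural transformation $\xi\colon F\to F'$ between two such is \dfn{admissible} if its square $(\xi_A,\xi_B,\xi_r)\colon Fr\to F'r$ is BC for each $r\colon A\to B$ in $\Sigma$. With all modifications, these form a sub-bicategory $\Hom_\Sigma(\X,\cC)$ of the bicategory $\Hom(\X,\cC)$ of pseudofunctors.
\end{definition}

A pseudonatural equivalence between admissible pseudofunctors is admissible, since by \eqref{eq:vert} and \eqref{eq:nat} its mates have left and right inverses. The next lemma is a form of Kelly's doctrinal adjunction \cite{Kelly}.

\begin{lemma}\label{lem:doctrinal}
Let $H,H'\colon\cA\to\cC$ be pseudofunctors, and let $r\colon A\to B$ have a right adjoint $r_*$ in $\cA$. Take squares $\sigma=(\xi_A,\xi_B,\omega)\colon Hr\to H'r$ and $(\xi_B,\xi_A,\omega')\colon Hr_*\to H'r_*$, and extend them to $r_*r$, $rr_*$, $1_A$ and $1_B$ as the axioms of a pseudonatural transformation prescribe. Then naturality with respect to $\eta_r$ and naturality with respect to $\eps_r$ are each equivalent to $\hat\sigma=\omega'^{-1}$.
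\end{lemma}
\begin{proof}
Write $\eta,\eps$ and $\eta',\eps'$ for the units and counits of $Hr\dashv Hr_*$ and $H'r\dashv H'r_*$. The two conditions are
\[\omega'(Hr)\cdot(H'r_*)\omega\cdot\eta'\xi_A=\xi_A\eta,\qquad
\xi_B\eps\cdot\omega(Hr_*)\cdot(H'r)\omega'=\eps'\xi_B.\]
Moving $\omega'$ across gives the equations \eqref{eq:mate} with $\omega'^{-1}$ in place of $\hat\sigma$.
\end{proof}

In particular, restriction along an admissible $\X\to\cA$ maps $\Hom(\cA,\cC)$ into $\Hom_\Sigma(\X,\cC)$.

\section{A 2-category by generators and relations}\label{sec:presentation}

This section is formal and does not use the axioms on $\Sigma$. We begin with transport of structure, which is needed twice.

\begin{lemma}\label{lem:transport}
Let $\cC$ be a 2-category. Suppose that we are given objects $A,B,\dots$, categories $\cB(A,B)$, and specified identity 1-cells $1_A$ and composites $g\circ f$ of 1-cells. Suppose also that we are given objects $EA$ of $\cC$, fully faithful functors $E\colon\cB(A,B)\to\cC(EA,EB)$, and arbitrary invertible 2-cells $\mu\colon(Eg)(Ef)\To E(g\circ f)$ and $\iota\colon1_{EA}\To E1_A$. Then the equations
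\begin{gather}
E(b\circ a)\cdot\mu=\mu\cdot(Eb\circ Ea),\label{eq:Tcomp}\\
E(\Assoc)\cdot\mu\cdot(\mu\circ\id)=\mu\cdot(\id\circ\mu),\label{eq:Tassoc}\\
E(\mathrm{left})\cdot\mu\cdot(\iota\circ\id)=\id=E(\mathrm{right})\cdot\mu\cdot(\id\circ\iota)\label{eq:Tunit}
\end{gather}
determine a horizontal composition of 2-cells, an associator and unitors. These make $\cB$ a bicategory and $(E,\mu,\iota)$ a pseudofunctor.
\end{lemma}
\begin{proof}
The equations have unique solutions because $E$ is fully faithful. Use $\mu$ and $\iota$ to identify the image of any bracketed composite with the composite of the images. Under these identifications, $E$ sends horizontal composites to those of $\cC$, and associators and unitors to identities. So the two sides of each bicategory axiom have the same image, and hence are equal. The three equations are the pseudofunctor axioms.
\end{proof}

\begin{definition}
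Let $\cW$ be the underlying category of $\X$ with an arrow $r_*\colon B\to A$ freely adjoined for each non-identity $r\colon A\to B$ in $\Sigma$. Its arrows are the words
\[w=f_n\,r_{n*}\cdots f_1\,r_{1*}\,f_0\qquad(n\ge0,\ f_i\text{ in }\X).\]
For identities we put $1_*=1$, with identity unit and counit. Let $\cL$ be the 2-category with underlying category $\cW$ and the following presentation of its 2-cells. The generators are the 2-cells of $\X$, 2-cells $\eta_r\colon1\To r_*r$ and $\eps_r\colon rr_*\To1$, and formal inverses for the $\eta_r$ and for the mates of the $\Sigma$-squares. The relations say that the evident map $P\colon\X\to\cL$ is a 2-functor, that the triangle identities hold, and that the formal inverses are inverses.
\end{definition}

This makes sense because 2-categories with underlying category $\cW$ are the algebras of a many-sorted equational theory. We usually omit $P$ from the notation. By construction, $P$ is admissible and has the following \dfn{strict universal property}: an admissible strict 2-functor $F$ on $\X$, with a chosen adjunction $Fr\dashv(Fr)_*$ for each non-identity $r\in\Sigma$, extends to a unique strict 2-functor on $\cL$ taking $r\dashv r_*$ to the chosen adjunctions.

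\begin{proposition}\label{prop:L}
Let $\cC$ be a 2-category and let $H,H'\colon\cL\to\cC$ be pseudofunctors.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every admissible pseudofunctor $F\colon\X\to\cC$ extends along $P$.
\item Every admissible $\xi\colon HP\to H'P$ extends to a pseudonatural transformation $H\to H'$.
\item For pseudonatural $\upsilon,\upsilon'\colon H\to H'$, every modification $\upsilon P\to\upsilon'P$ extends to a unique modification $\upsilon\to\upsilon'$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) For a word $w$ as above, put $Gw=Ff_n\,(Fr_n)_*\cdots Ff_1\,(Fr_1)_*\,Ff_0$. Let $\mu\colon(Gw')(Gw)\To G(w'w)$ be the compositor of $F$ at the place where the two words meet, and let $\iota$ be the unit constraint of $F$. Lemma~\ref{lem:transport} gives a bicategory $\cB$, whose 1-cells are the words and whose 2-cells $w\To w'$ are the 2-cells $Gw\To Gw'$, together with a pseudofunctor $G\colon\cB\to\cC$.

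The associators of $\cB$ are identities. This follows from the associativity axiom of $F$ if the middle word has $n=0$, and from interchange otherwise. The unitors are identities by the unit axioms of $F$. So $\cB$ is a 2-category. By naturality of the compositor, $f\mapsto f$ and $\alpha\mapsto F\alpha$ define a strict 2-functor $F_0\colon\X\to\cB$, and $GF_0=F$. Since $G$ is locally fully faithful and $G(r_*)\cong(Fr)_*$, the 2-functor $F_0$ is admissible. Extend it to $\cL$ and compose with $G$.

(b) Let $\cS$ have the objects of $\cL$. A 1-cell $A\to B$ is a pair $(w,\omega)$ such that $(\xi_A,\xi_B,\omega)\colon Hw\to H'w$ is a square. A 2-cell $(w,\omega)\To(w',\omega')$ is a 2-cell $\gamma\colon w\To w'$ of $\cL$ with $\xi_B(H\gamma)\cdot\omega=\omega'\cdot(H'\gamma)\xi_A$. Composites and identities are the horizontal composites and identities of squares, conjugated by the constraints of $H$ and $H'$. The pseudofunctor axioms make $\cS$ a 2-category. The projection $\cS\to\cL$ is a strict 2-functor which is faithful on 2-cells and reflects their invertibility. Its strict sections are precisely the pseudonatural transformations $H\to H'$ with components $\xi_A$.

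Now $f\mapsto(f,\xi_f)$ is a strict lift of $P$ to $\cS$. By Lemma~\ref{lem:doctrinal}, the adjunction $r\dashv r_*$ lifts to $(r,\xi_r)\dashv(r_*,\hat\xi_r^{-1})$. Hence the lift of $P$ is admissible, and it extends to $\cL$. The extension is a section, by the uniqueness in the strict universal property.

(c) The components $\phi_A$ of the modification are already given. The 1-cells $w\colon A\to B$ satisfying $\phi_B(Hw)\cdot\upsilon_w=\upsilon'_w\cdot(H'w)\phi_A$ include those of $\X$ and are closed under composition. By \eqref{eq:nat}, the equation for $r\in\Sigma$ gives $(H'r_*)\phi_B\cdot\hat\upsilon_r=\hat\upsilon'_r\cdot\phi_A(Hr_*)$. By Lemma~\ref{lem:doctrinal}, inverting the two mates turns this into the equation for $r_*$.
\end{proof}

\section{The bicategory of lax fractions}\label{sec:bicategory}

We now define the hom-categories of $\XS$, show that they are equivalent to those of $\cL$, and transport the remaining structure.

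\subsection{The hom-categories}

\begin{definition}
A \dfn{$\Sigma$-cospan} $(f,r)\colon A\to B$ is a diagram $A\xrightarrow{f}I\xleftarrow{r}B$ with $r\in\Sigma$. A \dfn{cocone} $x$ on a finite list of $\Sigma$-cospans $(f_i,r_i)\colon A\to B$ is a family of transitions $x_i\colon r_i\to t$ with a common \dfn{vertex} $t$. A \dfn{2-morphism} $(\alpha;x_1,x_2)$ from $(f_1,r_1)$ to $(f_2,r_2)$ is a cocone together with a 2-cell $\alpha\colon x_1f_1\To x_2f_2$.

A \dfn{refinement} $(d,\theta)\colon x\to y$ of cocones is a transition $d$ between their vertices together with invertible homotopies $\theta_i\colon dx_i\To y_i$. It carries $(\alpha;x_1,x_2)$ to the \dfn{$\Sigma$-extension}
\[(\theta_2f_2\cdot d\alpha\cdot\theta_1^{-1}f_1;\ y_1,y_2).\]
We write $\approx$ for the relation of having a common $\Sigma$-extension.
\end{definition}

The 2-morphisms and the relation $\approx$ are those of \cite[Definitions~3.1 and~3.2]{MS}. Refinements compose, compatibly with their effect on 2-morphisms. Any transition $d$ out of the vertex of $x$ gives a refinement $x\to dx$ with effect $\alpha\mapsto d\alpha$.

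\begin{lemma}\label{lem:classes}
The relation $\approx$ is transitive, and hence an equivalence relation. Every class is eventually represented on any given cocone, and two representatives on the same cocone are eventually equal.
\end{lemma}
\begin{proof}
We make two observations about cocones $x$ and $y$ on the same list.

(i) \emph{There is a refinement $x\to dy$ for some $d$.} Rule 1 gives transitions $e,d$ from the two vertices to a common one. Rules 2 and 4 eventually give invertible homotopies $ex_i\To dy_i$.

(ii) \emph{Two refinements $(d,\theta),(d',\theta')\colon x\to y$ eventually have the same effect.} By Rules 2 and 4 we may assume that there is an invertible homotopy $\gamma\colon d\To d'$, and by Rule 3 that $\theta_i=\theta'_i\cdot\gamma x_i$. The claim then follows from the interchange law $\gamma x_2f_2\cdot d\alpha=d'\alpha\cdot\gamma x_1f_1$.

Two $\Sigma$-extensions of one 2-morphism can be moved to a common cocone by (i), and then made equal by (ii). This gives transitivity. The second assertion follows from (i). Finally, if $\alpha$ and $\alpha'$ on $x$ have a common $\Sigma$-extension, then by (ii) they have one along a single refinement $(d,\theta)$. The $\theta_i$ are invertible, so $d\alpha=d\alpha'$.
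\end{proof}

We write $[\alpha;x_1,x_2]$ for the class of a 2-morphism.

\begin{proposition}
The $\Sigma$-cospans $A\to B$ and the classes of 2-morphisms form a category $\XS(A,B)$ with
\[[\beta;x_2,x_3]\cdot[\alpha;x_1,x_2]=[\beta\cdot\alpha;x_1,x_3].\]
\end{proposition}
\begin{proof}
By Rule 1 and Lemma~\ref{lem:classes}, finitely many classes between the members of a finite list can be represented on one cocone on that list. Suppose that two composable classes are represented on $(x_1,x_2,x_3)$ and also on $(y_1,y_2,y_3)$. Refinements preserve classes and composites, so by (i) we may assume $x=y$. The representatives are then eventually equal, and so are their composites. Thus composition is well defined. It is associative because three classes can be represented on one cocone. The identity of $(f,r)$ is $[\id_f;\id_r,\id_r]$, which equals $[\id_{xf};x,x]$ for every transition $x$ out of $r$.
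\end{proof}

To compose $[\alpha;x_1,x_2]$ with $[\beta;y_1,y_2]$, Manuell and Sousa choose transitions $d,e$ and an invertible homotopy $dx_2\To ey_1$. Their formula \cite[Definition~3.5]{MS} is the one above, computed on the cocone $(dx_1,ey_1,ey_2)$.

A 2-cell $\alpha\colon f\To g$ gives $\cell\alpha=[\alpha;\id_t,\id_t]\colon(f,t)\to(g,t)$, functorially in $\alpha$. A transition $x\colon r\to t$ gives an isomorphism $\tau_x=[\id;x,\id_t]\colon(f,r)\to(xf,t)$, with inverse $[\id;\id_t,x]$. For a class with domain $(f,r)$ we have
\begin{align}
[\alpha;x,y]&=\tau_y^{-1}\cdot\cell\alpha\cdot\tau_x,\label{eq:factor}\\
[\alpha;x,y]&=[\alpha\cdot\theta f;z,y]\qquad\text{for every homotopy }\theta\colon z\To x.\label{eq:slide}
\end{align}
The first equation is computed on the cocone $(x,\id_t,\id_t,y)$. The second holds by definition if $\theta$ is invertible, and in general by Rule 4.

\subsection{The action on cospans}

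Fix $B$ and put $M(A)=\XS(A,B)$. This is a strict 2-functor $M\colon\X^\op\to\Cat$, which we write as a right action. For 1-cells $h$ and 2-cells $\gamma$ of $\X$, it is given by
\[(f,r)h=(fh,r),\qquad[\alpha;x,y]h=[\alpha h;x,y],\qquad(f,r)\gamma=\cell{f\gamma}.\]
The last of these is natural in $(f,r)$ by interchange. We want to extend this action to $\cL$, so we must show that $M$ is admissible as a 2-functor $\X\to\Cat^\op$. Here $\op$ reverses only the 1-cells.

Let $K\colon\X^\op\to\Cat$ be any 2-functor and let $r\colon A\to A'$. Call $m\in K(A')$ \dfn{$r$-free} if
\[K(A')(m,n)\longrightarrow K(A)(mr,nr)\]
is bijective for all $n$. In other words, $m$ is the left extension along $r$ of its own restriction. Two $r$-free objects with isomorphic restrictions are isomorphic.

\begin{lemma}\label{lem:free}
The 2-functor $K$ is admissible if and only if
\begin{enumerate}[label=\textup{(\arabic*)}]
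\item for each $r\colon A\to A'$ in $\Sigma$, every object of $K(A)$ is isomorphic to $mr$ for some $r$-free $m$, and
\item for each $\Sigma$-square $(u,v,\delta)\colon r\to s$, the object $mv$ is $r$-free whenever $m$ is $s$-free.
\end{enumerate}
In that case the $r$-free objects are, up to isomorphism, the values of the left adjoint $n\mapsto nr_*$ of $m\mapsto mr$. A 2-natural transformation between two such 2-functors is admissible if and only if it preserves $r$-free objects for all $r\in\Sigma$.
\end{lemma}
\begin{proof}
To say that $Kr$ is a lari in $\Cat^\op$ is to say that the functor $m\mapsto mr$ has a left adjoint with invertible unit. An isomorphism $n\to mr$ is a universal arrow exactly when $m$ is $r$-free. This accounts for (1). The $r$-free objects are then those at which the counit is invertible, that is, those isomorphic to some $nr_*$. So invertibility of $s_*v\eps_r$ says that every $ns_*v$ is $r$-free, which is (2). The same argument applies to naturality squares.
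\end{proof}

The following proposition is the main step of the proof.

\begin{proposition}\label{prop:key}
Let $(f,t)\in M(A)$ and let $\sigma=(f,f',\delta)\colon r\to s$ be a $\Sigma$-square. Then $m=(f',st)$ is $r$-free, and $mr\cong(f,t)$.
\end{proposition}
\begin{proof}
The isomorphism is $\cell\delta\cdot\tau_s\colon(f,t)\to(sf,st)\to(f'r,st)$.

Let $n=(g,t')$, and let $x\colon st\to q$ and $y\colon t'\to q$ be any cocone on $m$ and $n$. We cannot apply Equi-insertion or Equification yet, since $xf'$ is not known to be the right edge of a $\Sigma$-square with top edge $r$. So we first change the cocone.

By Square there is a $\Sigma$-square $\rho=(xs,z,\zeta)\colon s\to p$. Apply Equi-insertion to $\zeta^{-1}\colon zs\To pxs$ and absorb the resulting transition into $\rho$. We then have a 2-cell
\[\theta\colon z\To px\qquad\text{with}\qquad\theta s=\zeta^{-1}.\]
The horizontal composite of the transition $xs\colon t\to q$ with $\rho$ is a transition $z\colon st\to pq$, with $\delta_z=\zeta t\cdot p\delta_x$. Since $\theta st\cdot\delta_z=p\delta_x$, the 2-cell $\theta$ is a homotopy from $z$ to the transition $px\colon st\to pq$. For any 2-cell $\alpha\colon xh\To yk$, put $\alpha^\sharp=p\alpha\cdot\theta h$. This operation commutes with precomposition, and \eqref{eq:slide} gives
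\[[\alpha;x,y]=[\alpha^\sharp;z,py].\]
Now $zf'$ is the right edge of the $\Sigma$-square $\rho\sigma\colon r\to p$. Moreover, every transition $d\colon p\to dp$ is also a transition $pq\to dpq$ out of the vertex of the new cocone.

\emph{Surjectivity.} Let $a\colon mr\to nr$, and choose the cocone so that $a=[\alpha;x,y]$. Equi-insertion for $\rho\sigma$ and $\alpha^\sharp\colon zf'r\To pygr$ gives $d$ and $\beta\colon dzf'\To dpyg$ with $\beta r=d\alpha^\sharp$. Hence $[\beta;dz,dpy]r=a$.

\emph{Injectivity.} Let $b_1,b_2\colon m\to n$ satisfy $b_1r=b_2r$. By Lemma~\ref{lem:classes} we can choose the cocone so that $b_i=[\beta_i;x,y]$ with $\beta_1r=\beta_2r$. Then $\beta_1^\sharp r=\beta_2^\sharp r$, and Equification for $\rho\sigma$ gives $d$ with $d\beta_1^\sharp=d\beta_2^\sharp$. Hence $b_1=b_2$.
\end{proof}

\begin{remark}
For $t=1$ and $x=\id_s$, the 2-cell $\theta$ is the one used to build the counit in \cite[Proposition~4.3]{MS}. This is why homotopies are allowed to be non-invertible.
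\end{remark}

\begin{corollary}\label{cor:action}
The 2-functor $M$ is admissible, and every $r$-free object is isomorphic to one of those in Proposition~\ref{prop:key}.
\end{corollary}
\begin{proof}
Square and the proposition give condition (1) of Lemma~\ref{lem:free}. They also give the second assertion, since an $r$-free object is determined by its restriction. For condition (2), let $m$ and $\sigma$ be as in the proposition, and let $\pi\colon r_0\to r$ be a $\Sigma$-square with right edge $v$. Then $mv=(f'v,st)$ is $r_0$-free, by the proposition applied to $\sigma\pi$.
\end{proof}

A transition $x\colon r\to t$ has an invertible mate $\hat x\colon r_*\To t_*x$ in $\cL$. We can therefore evaluate in $\cL$ both cospans and 2-morphisms with vertex $t$:
\[E(f,r)=r_*f,\qquad E[\alpha;x_1,x_2]=(\hat x_2f_2)^{-1}\cdot t_*\alpha\cdot\hat x_1f_1.\]

\begin{theorem}\label{thm:hom}
These formulas define an equivalence of categories $E\colon\XS(A,B)\to\cL(A,B)$.
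\end{theorem}
\begin{proof}
For a refinement $(d,\theta)\colon x\to y$ with $d\colon t\to q$, equations \eqref{eq:vert} and \eqref{eq:nat} give $\hat y_i=q_*\theta_i\cdot\hat dx_i\cdot\hat x_i$. In the value of the $\Sigma$-extension the $\theta_i$ cancel, and then $\hat d$ cancels by interchange. So $E$ is well defined. It is a functor, as one sees on a common cocone, and it is clearly 2-natural in $A\in\X$.

By Corollary~\ref{cor:action} and the strict universal property, $M$ extends to a strict 2-functor $\cL^\op\to\Cat$. The transformation $E$ preserves $r$-free objects, because in the notation of Proposition~\ref{prop:key}
\[E(f',st)\cong t_*s_*f'\cong(t_*f)r_*.\]
By Lemma~\ref{lem:free} and Proposition~\ref{prop:L}(b), it extends to a pseudonatural transformation $M\to\cL(-,B)$ on $\cL^\op$. Thus $E(mw)\cong E(m)w$, naturally in the 1-cell $w$ of $\cL$.

Let $e=(1_B,1_B)$, and define $N\colon\cL(A,B)\to M(A)$ by $Nw=ew$. Since $Ee=1_B$, we have $EN\cong\id$. For $t\in\Sigma$ with domain $B$, both $et_*$ and $(1,t)$ are $t$-free with restriction isomorphic to $e$; for the latter, apply Proposition~\ref{prop:key} to $e$ and $\id_t$. Hence
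\[et_*\cong(1,t),\qquad\text{and so}\qquad N(t_*f)\cong(f,t).\]
Thus $N$ is essentially surjective. Together with $EN\cong\id$, this shows that $E$ is essentially surjective and full.

Finally, suppose that two parallel morphisms have the same image under $E$. Write them as $[\alpha;x,y]$ and $[\beta;x,y]$, with vertex $t$. Then $t_*\alpha=t_*\beta$ in $\cL$, and acting on $e$ gives $(et_*)\alpha=(et_*)\beta$. Since $et_*\cong(1,t)$, it follows that $(1,t)\alpha=(1,t)\beta$, that is, $\cell\alpha=\cell\beta$. The two morphisms are equal by \eqref{eq:factor}.
\end{proof}

\subsection{Horizontal composition and the associator}

Let $\bar f=(f,r)\colon A\to B$ and $\bar g=(g,s)\colon B\to C$ be $\Sigma$-cospans. Any $\Sigma$-square $\sigma=(g,g',\delta)\colon r\to p$ gives a $\Sigma$-cospan and an invertible 2-cell of $\cL$,
\[\bar g\circ_\sigma\bar f=(g'f,ps),\qquad
\mu_\sigma=\kappa g'f\cdot s_*\hat\sigma f\colon(E\bar g)(E\bar f)\To E(\bar g\circ_\sigma\bar f).\]
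Choose a \dfn{canonical} $\Sigma$-square for each top edge $r$ and left edge $g$, taking $\id_r$ when $g=1$ and $(g,g,\id)$ when $r=1$. The second choice is our only use of Repletion. Put $\bar g\circ\bar f=\bar g\circ_\sigma\bar f$ for the canonical $\sigma$, and take the cospans $(1,1)$ as identities.

Theorem~\ref{thm:hom} and Lemma~\ref{lem:transport}, with $\iota=\id$, already make these data into a bicategory. The rest of this subsection shows that its operations are those of \cite[Definitions~3.9 and 3.26--3.28]{MS}, which we restate in our notation.

\begin{definition}\label{def:operations}
\dfn{Basic $\Omega$ 2-cells.} Let $\sigma_1,\sigma_2$ be $\Sigma$-squares with top edge $r$ and left edge $g$. Rules 1, 2 and 4 give transitions $d_1,d_2$ and an invertible homotopy $\theta\colon d_1\sigma_1\To d_2\sigma_2$. Put
\[\Omega_{\sigma_1,\sigma_2}=[\theta f;d_1,d_2]\colon\bar g\circ_{\sigma_1}\bar f\to\bar g\circ_{\sigma_2}\bar f.\]
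For example, taking $\bar g=(1,1)$ gives $\Omega_{\id_r,x}=\tau_x$.

\dfn{Horizontal composition.} Let $a=[\alpha;x_1,x_2]\colon\bar f_1\to\bar f_2$ have vertex $r$, and let $b=[\beta;y_1,y_2]\colon\bar g_1\to\bar g_2$. Square, Rule 1 and Equi-insertion give $\Sigma$-squares $\chi_i=(y_ig_i,v_i,\delta_i)\colon r\to p$ and a 2-cell $\beta'\colon v_1\To v_2$ with $\beta'r\cdot\delta_1=\delta_2\cdot p\beta$. Let $\sigma_i\colon r_i\to p_i$ be the canonical square for $\bar g_i\circ\bar f_i$, and let $\rho_i$ be the canonical square with top edge $p_i$ and left edge $y_i$. Put
\[b\circ a=\Omega_2^{-1}\cdot\cell{\beta'\circ\alpha}\cdot\Omega_1,\qquad\text{where}\quad
\Omega_i=\Omega_{\rho_i\sigma_i,\,\chi_ix_i}\cdot\tau_{y_i\oplus\rho_i}.\]

\dfn{Associator and unitors.} Let $\bar h=(h,t)\colon C\to D$, and form the canonical squares
\begin{equation}\label{eq:stairs}
\begin{tikzcd}
& \bullet \ar[r,"r"] \ar[d,"g"'] \ar[dr,phantom,"\sigma"] & \bullet \ar[d,"g'"]\\
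\bullet \ar[r,"s"] \ar[d,"h"'] \ar[dr,phantom,"\rho"] & \bullet \ar[r,"p"] \ar[d,"h'"'] \ar[dr,phantom,"\pi"] & \bullet \ar[d,"h''"]\\
\bullet \ar[r,"q"'] & \bullet \ar[r,"p'"'] & \bullet
\end{tikzcd}
\end{equation}
Then $(\bar h\circ\bar g)\circ_{\pi\sigma}\bar f=\bar h\circ_{\rho\oplus\pi}(\bar g\circ\bar f)$. Let $\lambda$ and $\nu$ be the canonical squares for the outer composites in $(\bar h\circ\bar g)\circ\bar f$ and $\bar h\circ(\bar g\circ\bar f)$. Put $\Assoc=\Omega_{\rho\oplus\pi,\,\nu}\cdot\Omega_{\lambda,\,\pi\sigma}$. The unitors are identities.
\end{definition}

The next lemma and the proof of Theorem~\ref{thm:bicategory} hold for any choice of the auxiliary data $d_i$, $\theta$, $\chi_i$ and $\beta'$. Since $E$ is faithful, they also show that these choices do not matter. Note that $E\tau_x=\hat xf$, and that $E\cell\alpha=t_*\alpha$ for $\cell\alpha\colon(f,t)\to(g,t)$.

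\begin{lemma}\label{lem:mu}
The following hold for all $\Sigma$-squares, canonical or not, and all transitions $x,y$ for which they make sense.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\mu_{\pi\sigma}\cdot(\mu_\rho\circ\id)=\mu_{\rho\oplus\pi}\cdot(\id\circ\mu_\sigma)$, for squares arranged as in \eqref{eq:stairs}.
\item $E\tau_{y\oplus\rho}\cdot\mu_\sigma=\mu_{\rho\sigma}\cdot(E\tau_y\circ\id)$ and $\mu_{\sigma x}=\mu_\sigma\cdot(\id\circ E\tau_x)$.
\item $E\cell{\beta'\circ\alpha}\cdot\mu_{\sigma_1}=\mu_{\sigma_2}\cdot(E\cell\beta\circ E\cell\alpha)$, if $\sigma_i,\beta,\beta'$ satisfy the hypothesis of \eqref{eq:nat}.
\item $E\Omega_{\sigma_1,\sigma_2}=\mu_{\sigma_2}\cdot\mu_{\sigma_1}^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Expand the left side by \eqref{eq:vert} and the right side by \eqref{eq:horiz}. Since $\kappa$ is associative, both become
\[t_*hs_*gr_*f\xRightarrow{\ \hat\rho,\ \hat\sigma\ }t_*q_*h'p_*g'f\xRightarrow{\ \hat\pi\ }t_*q_*p'_*h''g'f\xRightarrow{\ \kappa\ }(p'qt)_*h''g'f.\]

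(2) When the outer cospan is $(1,1)$, we have $\mu_y=E\tau_y$ for every transition $y$. So the first equation is the case $\bar h=(1,1)$ of (1). The second follows from \eqref{eq:vert}.

(3) This follows from \eqref{eq:nat} and interchange.

(4) By \eqref{eq:factor}, $\Omega_{\sigma_1,\sigma_2}=\tau_{d_2}^{-1}\cdot\cell{\theta f}\cdot\tau_{d_1}$. Part (2) with $y=\id_s$ gives $E\tau_{d_i}\cdot\mu_{\sigma_i}=\mu_{d_i\sigma_i}$. Part (3) with $\beta'=\theta$ and identities for $\alpha,\beta$ gives $E\cell{\theta f}\cdot\mu_{d_1\sigma_1}=\mu_{d_2\sigma_2}$.
\end{proof}

\begin{theorem}\label{thm:bicategory}
The operations of Definition~\ref{def:operations} are well defined and make $\XS$ a bicategory. Moreover, $E\colon\XS\to\cL$ is a biequivalence.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:transport} and Theorem~\ref{thm:hom}, it suffices to check \eqref{eq:Tcomp}--\eqref{eq:Tunit}. Parts (2) and (4) of Lemma~\ref{lem:mu} give
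\[E\Omega_i\cdot\mu_{\sigma_i}=\mu_{\chi_ix_i}\cdot(E\tau_{y_i}\circ\id)=\mu_{\chi_i}\cdot(E\tau_{y_i}\circ E\tau_{x_i}).\]
With part (3) and \eqref{eq:factor}, this yields
\[E(b\circ a)\cdot\mu_{\sigma_1}
=E\Omega_2^{-1}\cdot\mu_{\chi_2}\cdot\bigl(E(\cell\beta\cdot\tau_{y_1})\circ E(\cell\alpha\cdot\tau_{x_1})\bigr)
=\mu_{\sigma_2}\cdot(Eb\circ Ea),\]
which is \eqref{eq:Tcomp}. Parts (4) and (1) give
\[E(\Assoc)\cdot\mu_\lambda\cdot(\mu_\rho\circ\id)
=\mu_\nu\cdot\mu_{\rho\oplus\pi}^{-1}\cdot\mu_{\pi\sigma}\cdot(\mu_\rho\circ\id)
=\mu_\nu\cdot(\id\circ\mu_\sigma),\]
which is \eqref{eq:Tassoc}. If either cospan in a composite is $(1,1)$, then both $\kappa$ and the mate of the canonical square are identities. This gives \eqref{eq:Tunit}.
\end{proof}

We close the section with a consequence which is not needed later. In \cite[\S3.2]{MS}, a \dfn{$\Sigma$-scheme} is a staircase-shaped region tiled by $\Sigma$-squares, such as \eqref{eq:stairs}. Its staircase border has horizontal edges $r_i$ and vertical edges $g_i$ for $1\le i\le n$, and its right and bottom edges form a $\Sigma$-cospan $(l,m)$. A \dfn{$\Sigma$-step} replaces a square $\sigma_1$ in the lower right corner, possibly composed of several tiles, by a square $\sigma_2$ with the same top edge $r$ and left edge $g$. The two cospans then have the form $(g,m_0)\circ_{\sigma_i}(l_0,r)$, and the step induces $\Omega_{\sigma_1,\sigma_2}$. A \dfn{$\Sigma$-path} is a finite sequence of steps, and it induces the composite of these 2-cells. The following is proved in \cite{MS} for certain paths with $n\le3$.

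\begin{corollary}\label{cor:paths}
Any two $\Sigma$-paths from a $\Sigma$-scheme $S$ to a $\Sigma$-scheme $S'$ induce the same 2-cell.
\end{corollary}
\begin{proof}
Replace each tile of $S$ by its mate, inserting $\kappa^{\pm1}$ where a horizontal edge is subdivided. These 2-cells paste to an isomorphism $\hat S\colon g_nr_{n*}\cdots g_1r_{1*}\To m_*l$ in $\cL$. By \eqref{eq:vert} and \eqref{eq:horiz}, it is unchanged when tiles are composed. For a step from $S_1$ to $S_2$ we therefore have $\hat S_i=\mu_{\sigma_i}\cdot\Theta$, where $\Theta$ is pasted from the tiles that stay in place. By Lemma~\ref{lem:mu}(4), $E$ sends the 2-cell of the step to $\hat S_2\cdot\hat S_1^{-1}$. So it sends the 2-cell of any path from $S$ to $S'$ to $\hat S'\cdot\hat S^{-1}$. The result follows since $E$ is faithful.
\end{proof}

\section{The universal property}\label{sec:universal}

It remains to carry Proposition~\ref{prop:L} across $E$. Let $P_\Sigma\colon\X\to\XS$ be the identity on objects, with $P_\Sigma f=(f,1)$, $P_\Sigma\alpha=\cell\alpha$ and identity constraints.

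\begin{proposition}
This defines an admissible pseudofunctor with $EP_\Sigma=P$. For $r\in\Sigma$, the right adjoint of $(r,1)$ is $(1,r)$.
\end{proposition}
\begin{proof}
We have $(g,1)\circ(f,1)=(gf,1)$, and the corresponding $\mu$ is an identity. So $EP_\Sigma=P$, constraints included. Being locally fully faithful, $E$ reflects the pseudofunctor axioms, the adjunction $E(r,1)=r\dashv r_*=E(1,r)$, and the invertibility of units and mates.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $\Sigma$ be a calculus of left lax fractions on a 2-category $\X$. For every bicategory $\cC$, restriction along $P_\Sigma$ is a biequivalence
\[\Hom(\XS,\cC)\longrightarrow\Hom_\Sigma(\X,\cC).\]
In particular:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every admissible $F\colon\X\to\cC$ is equivalent to $HP_\Sigma$ for some pseudofunctor $H\colon\XS\to\cC$;
\item for pseudofunctors $H,H'\colon\XS\to\cC$, every admissible $\xi\colon HP_\Sigma\to H'P_\Sigma$ is isomorphic to $\upsilon P_\Sigma$ for some pseudonatural $\upsilon\colon H\to H'$;
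\item for pseudonatural $\upsilon,\upsilon'\colon H\to H'$, every modification $\upsilon P_\Sigma\to\upsilon'P_\Sigma$ is the restriction of a unique modification $\upsilon\to\upsilon'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Restriction lands in $\Hom_\Sigma(\X,\cC)$ by Lemma~\ref{lem:doctrinal}. Biequivalences preserve and reflect admissibility, so we may assume that $\cC$ is a 2-category. Consider
\[\Hom(\cL,\cC)\xrightarrow{\ -\circ E\ }\Hom(\XS,\cC)\xrightarrow{\ -\circ P_\Sigma\ }\Hom_\Sigma(\X,\cC).\]
The first map is a biequivalence by Theorem~\ref{thm:bicategory}, and the composite is one by Proposition~\ref{prop:L}. Hence so is the second map.
\end{proof}

The case of Pronk's calculus now follows by the argument of \cite[Corollary~4.8]{MS}.

\begin{corollary}
If $\Sigma$ contains all squares between its objects, then $P_\Sigma$ is universal among pseudofunctors that send every $r\in\Sigma$ to an equivalence, with no condition on the transformations.
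\end{corollary}
\begin{proof}
The mate of the $\Sigma$-square $(r,1,\id)\colon r\to1$ is the counit, so an admissible pseudofunctor sends $r$ to an equivalence. Conversely, equivalences are laris, and every square between equivalences is BC.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abellan} F.~Abell\'an. Free bifibrations of $(\infty,2)$-categories, 2-simplicial objects and the walking adjunction. arXiv:2609.17282, 2026.

\bibitem{BPS} P.~Bustillo Vazquez, D.~Pronk and M.~Szyld. The three F's for bicategories I: Localization by fractions is exact. arXiv:2112.00205, 2021.

\bibitem{Chu} X.~Chu. Two-dimensional localizations. arXiv:2612.24856, 2026.

\bibitem{Cisinski} D.-C.~Cisinski. \emph{Higher Categories and Homotopical Algebra}. Cambridge University Press, 2019.

\bibitem{CLL} B.~Cnossen, T.~Lenz and S.~Linskens. Universality of span 2-categories and the construction of 6-functor formalisms. arXiv:2505.19192, 2025.

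\bibitem{DPP} R.~Dawson, R.~Par\'e and D.~Pronk. Adjoining adjoints. \emph{Adv. Math.}, 178:99--140, 2003.

\bibitem{DS} E.~J.~Dubuc and R.~Street. A construction of 2-filtered bicolimits of categories. \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.}, 47:83--106, 2006.

\bibitem{GZ} P.~Gabriel and M.~Zisman. \emph{Calculus of Fractions and Homotopy Theory}. Springer, 1967.

\bibitem{JY} N.~Johnson and D.~Yau. \emph{2-Dimensional Categories}. Oxford University Press, 2021.

\bibitem{Kelly} G.~M.~Kelly. Doctrinal adjunction. In \emph{Category Seminar}, Lecture Notes in Math. 420, pages 257--280. Springer, 1974.

\bibitem{KS} G.~M.~Kelly and R.~Street. Review of the elements of 2-categories. In \emph{Category Seminar}, Lecture Notes in Math. 420, pages 75--103. Springer, 1974.

\bibitem{MS} G.~Manuell and L.~Sousa. Bicategories of lax fractions. arXiv:2507.12044, 2025. Numbering refers to the version of February 2026.

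\bibitem{Pronk} D.~A.~Pronk. Etendues and stacks as bicategories of fractions. \emph{Compositio Math.}, 102:243--303, 1996.

\bibitem{Sousa} L.~Sousa. A calculus of lax fractions. \emph{J. Pure Appl. Algebra}, 221:422--448, 2017.

\bibitem{vdW} B.~L.~van der Waerden. Free products of groups. \emph{Amer. J. Math.}, 70:527--528, 1948.

\end{thebibliography}

\end{document}
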